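\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Bra}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathds{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title{Optimal coherent sets and their smooth convergence to isoperimetric regions in the low-diffusivity limit}
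\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the shape of the pairs of sets that minimize diffusive leakage under a time-dependent, mass-preserving advection-diffusion process on a closed manifold. The minimization runs over all measurable sets of a given volume. We prove that as the diffusivity $\eps$ tends to zero, optimal pairs converge, along subsequences, to isoperimetric regions of the \emph{geometry of mixing}. Their boundaries converge in the Hausdorff distance, and in $C^\infty$ away from the singular set of the limit, which is empty up to dimension seven. In these dimensions the optimal boundaries have constant mean curvature up to $O(\eps)$ and are material up to $O(\eps)$. We compute the deviation from materiality, which is given by a time-ordered Poisson bracket of the pullback metrics. This proves the characterization of coherent sets suggested in (Schilling, Karrasch \& Junge 2021). The main tool is a regularity theory for the heat content that is uniform in $\eps$.
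\end{abstract}

\section{Motivation}

Let a passive scalar be stirred by a smooth, time-dependent, volume-preserving vector field $V$ with flow map $\Phi_0^t$, and let it diffuse weakly:
\begin{equation}\label{eq:ADE}
\partial_t u=-\divergence(uV)+\eps\Delta u\,.
\end{equation}
Two sets of equal volume form a \emph{coherent pair} if most of the scalar that fills the first one at time $0$ is found in the second one at time $1$. The transfer operator approach to transport in unsteady flows starts from the problem of finding the most coherent pairs \cite{F13,FP14}. What do its solutions look like when $\eps$ is small?

Schilling, Karrasch and Junge \cite{SKJ}, extending \cite{BG}, showed that a \emph{fixed, smooth} set $S$ loses the mass
\begin{equation}\label{eq:SKJ}
\sqrt{\eps/\pi}\,\Per(S)+o(\sqrt\eps)
\end{equation}
to the complement of $\Phi_0^1(S)$. Here $\Per$ is boundary area in the geometry of mixing of \cite{KK}. They proposed on this basis to regard volume-constrained minimizers of $\Per$ as the coherent sets of the low-diffusivity limit. Formula \eqref{eq:SKJ}, however, does not apply to the optimal sets. These depend on $\eps$ and are \emph{a priori} only measurable, so they might carry filaments, holes or dust on the diffusive scale $\sqrt\eps$. Nor is it evident that the second set of an optimal pair is close to the advected image of the first.

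The existing limit theorems for coherence concern the $L^2$ relaxation of the problem, in which sets are replaced by singular vectors \cite{F15,KS}. For \emph{autonomous} diffusion, the heat content and related functionals are known to $\Gamma$-converge to the perimeter \cite{EO,LL,GMT}, which gives convergence of minimizers in measure. Regularity theory for nonlocal perimeters has mostly been developed for singular, scale-invariant kernels; see \cite{CRS} and, for almost minimizers, \cite{DSVV}. For integrable kernels such as the Gaussian, \cite{CSV} provides $BV$ bounds, and flatness results in low dimensions. To our knowledge, smooth convergence of optimal sets has not been established even for the ordinary heat equation on a general closed manifold. In this work we prove it for time-dependent diffusion, for pairs as well as for material sets, and for local as well as for global optimizers.

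\section{Mathematical setting}

Let $M$ be a closed, connected, smooth manifold of dimension $n\ge2$, with a smooth positive probability measure $\omega$ and a smooth family $(g_t)_{t\in[0,1]}$ of Riemannian metrics. We denote by $P^\eps$ the time-$1$ solution operator of
\begin{equation}\label{eq:LADE}
\partial_tu=\eps\Delta_tu\,,\qquad \Delta_tu\coloneqq\divergence_\omega (g_t^{-1}\mathrm du)\,.
\end{equation}
Equation \eqref{eq:ADE} has this form in Lagrangian coordinates, with $g_t$ the pullback of the physical metric by $\Phi_0^t$. We do not require $(g_t)$ to arise in this way. For measurable $A,B\subset M$, the \emph{leakage} is
\[
T_\eps(A,B)\coloneqq\Bra{P^\eps\one_A,\one_{B^c}},
\]
where $\Bra{\cdot,\cdot}$ is the inner product of $L^2(M,\omega)$. In physical space the pair in question is $(A,\Phi_0^1(B))$, so that it is material exactly when $A=B$.

\begin{definition*}
Let $\delta\in(0,1]$. A pair $(A,B)$ with $\omega(A)=\omega(B)=m$ is \emph{$\delta$-optimal in the Eulerian sense} if $T_\eps(A,B)\le T_\eps(A',B')$ for all sets $A',B'$ of volume $m$ with $\omega(A\sd A')\le\delta$ and $\omega(B\sd B')\le\delta$. It is \emph{$\delta$-optimal in the Lagrangian sense} if $A=B$ and the same inequality holds for all such competitors with $A'=B'$.
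\end{definition*}

The choice $\delta=1$ gives the global minimizers of leakage at volume $m$.

\section{Isoperimetry in the geometry of mixing}

The geometry of mixing is the weighted manifold $(M,\overline g,\omega)$, where $\overline g^{-1}\coloneqq\int_0^1g_t^{-1}\dd t$. Its Laplacian is $\overline\Delta=\int_0^1\Delta_t\dd t$. Distances, gradients and normals on $M$ will refer to $\overline g$. We write $\Per(F)$ for the total variation of $\one_F$ with respect to $\overline g$ and $\omega$. If $\partial F$ is smooth with outer unit normal $\nu$, its generalized mean curvature is $\cH_F\coloneqq\divergence_\omega\nu$.

We use the classical regularity theorem for the isoperimetric problem; see \cite{Mo}, where Sect.~3.10 covers weights. Suppose that $S$ minimizes $\Per$ among the sets of its volume in some $L^1$-neighborhood. Then, after a modification on a null set, $\partial S$ is the support of $D\one_S$, and it is a smooth hypersurface with constant $\cH_S$ outside a closed singular set. The latter is empty for $n\le7$ and has Hausdorff dimension at most $n-8$ otherwise.

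The averaged metric does not see the order in which the $g_t$ occur. This order enters through a cubic form on $T^*M$. With $H_t(x,\xi)\coloneqq\frac12g_t^{-1}(\xi,\xi)$, let
\begin{equation}\label{eq:tau}
\tau(x,\xi)\coloneqq\int_0^1\!\!\int_0^t\bigl(\partial_\xi H_t\cdot\partial_xH_s-\partial_xH_t\cdot\partial_\xi H_s\bigr)\dd s\dd t\,.
\end{equation}
The integrand is a Poisson bracket, so $\tau$ does not depend on the coordinates. On a smooth boundary $\partial F$ we put $\tau_F(x)\coloneqq\tau(x,\overline g\nu)$, and we write $[\tau_F]$ for the mean of $\tau_F$ with respect to weighted area. The following is our main result. It is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1]$, and let $\eps\to0$ along a sequence. Let $(A_\eps,B_\eps)$ be $\delta$-optimal pairs, all in the Eulerian or all in the Lagrangian sense, with volumes $m_\eps\to m\in(0,1)$. Assume that $T_\eps(A_\eps,B_\eps)=O(\sqrt\eps)$, which is automatic if $\delta=1$. Then there is a set $S$ of volume $m$ such that the following holds along a subsequence, after modification on null sets.
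\begin{enumerate}[(i)]
\item $S$ minimizes $\Per$ among the sets $F$ of volume $m$ with $\omega(F\sd S)<\delta$, and among all sets of volume $m$ if $\delta=1$. Both $A_\eps$ and $B_\eps$ converge to $S$ in $L^1$, and $T_\eps(A_\eps,B_\eps)=\sqrt{\eps/\pi}\,\Per(S)+o(\sqrt\eps)$.
\item $\partial A_\eps$ and $\partial B_\eps$ converge to $\partial S$ in the Hausdorff distance, and $\omega(A_\eps\sd B_\eps)=O(\eps)$.
\item Near every regular point of $\partial S$, each of $\partial A_\eps$ and $\partial B_\eps$ is, for small $\eps$, a single smooth graph over $\partial S$. These graphs converge to $\partial S$ in $C^\infty$.
\item Suppose that $\partial S$ has no singular points, as is always the case for $n\le7$. Then
\[
\cH_{A_\eps}=\lambda_\eps+O(\eps)\,,\qquad T_\eps(A_\eps,B_\eps)=\sqrt{\eps/\pi}\,\Per(A_\eps)+O(\eps^{3/2})\,,
\]
with constants $\lambda_\eps$. In the Eulerian case, $\partial B_\eps$ is the normal graph over $\partial A_\eps$ of a function
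\begin{equation}\label{eq:slip}
\eps\bigl(\tau_{A_\eps}-[\tau_{A_\eps}]\bigr)+O(\eps^2)\,.
\end{equation}
The error terms on $\partial A_\eps$ are bounded in this way in every $C^k$ norm.
\end{enumerate}
\end{theorem}

\section{Maximally coherent pairs and sets}

For $\omega(A)=\omega(B)=m\in(0,1)$, the \emph{coherence ratio} of \cite{F13,FP14}, formed with the operator $P^\eps$ as in \cite{KK,SKJ}, is
\[
\rho_\eps(A,B)\coloneqq\frac{\Bra{P^\eps\one_A,\one_B}}{m}+\frac{\Bra{P^\eps\one_{A^c},\one_{B^c}}}{1-m}=2-\frac{T_\eps(A,B)}{m(1-m)}\,.
\]
Its restriction to $A=B$ is the Lagrangian coherence ratio of \cite{SKJ}. The geometric counterpart is the Cheeger-type constant
\[
\mathfrak h\coloneqq\inf_{0<\omega(F)<1}\frac{\Per(F)}{\omega(F)\,\omega(F^c)}\,.
\]
The next result is deduced from Theorem~\ref{thm:main} in Appendix~\ref{sec:misc}.

\begin{corollary}\label{cor}
The following statements hold both in the Eulerian and in the Lagrangian setting.
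\begin{enumerate}[(i)]
\item For small $\eps$, the maximum of $\rho_\eps$ is attained, whether or not the volume is prescribed. If it is not, every sequence of maximizers with $\eps\to0$ has a subsequence that converges as in Theorem~\ref{thm:main} to a set attaining $\mathfrak h$, and
\[
\max\rho_\eps=2-\mathfrak h\sqrt{\eps/\pi}+o(\sqrt\eps)\,.
\]
For $n\le7$ the error is $O(\eps^{3/2})$.
\item Let $0<\omega(S)<1$, and let $S$ be a strict $L^1$-local minimizer of $\Per$ among the sets of its volume. Then for some $\delta>0$ there are $\delta$-optimal pairs that converge to $S$ as in Theorem~\ref{thm:main}.
\end{enumerate}
\end{corollary}

The Eulerian and the Lagrangian notion of coherence thus lead to the same limit problem. Materiality need not be imposed: optimality enforces it up to a distance of order $\eps$, far below the diffusive length $\sqrt\eps$.

\begin{remark*}
The order $\eps$ in \eqref{eq:slip} is attained. On $\R^2/\mathds Z^2$ with Lebesgue measure, take
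\[
g_t^{-1}=\operatorname{diag}\bigl(1+\tfrac12\cos2\pi(x_1-t),\,4\bigr)\,.
\]
The metric $\overline g$ is flat, and the isoperimetric regions of volume $\frac12$ are the strips $\{a<x_1<a+\frac12\}$. One finds $\tau=\xi_1^3(\frac12\cos2\pi x_1-\frac18)$. Up to $o(\eps)$, the set $B_\eps$ of an optimal Eulerian pair is therefore the translate of $A_\eps$ by $(-\eps/8,0)$.
\end{remark*}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Overview}

Let $h\coloneqq\sqrt{2\eps}$ be the diffusive length. The proof has five steps.
\begin{enumerate}[(i)]
\item We obtain convergence in $L^1$ from the coarea argument of \cite{Md}, combined with a gradient bound of the type found in \cite{BL}.
\item We remove the volume constraints. For pairs there are two of them, and $P^\eps$ is not self-adjoint, so we first have to show that $A$ and $B$ nearly agree. Density estimates in the manner of \cite{CRS} then give Hausdorff convergence.
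\item We propagate flatness from a fixed scale down to $h$. This is the core of the proof. The plan of playing contact sets from above and from below against an energy bound is due to Savin \cite{S09,S17}. In place of his Harnack inequality and covering argument, we use a single test function built from a Brenier map, in the spirit of the mass transport proofs of isoperimetric and Sobolev inequalities \cite{CNV}.
\item Flatness on the scale $h$ makes the boundaries graphs. For these we prove Schauder estimates that are uniform in $h$.
\item With uniform smoothness at hand, we expand the Euler--Lagrange equations.
\end{enumerate}

\subsubsection*{Notation and kernel estimates}

We write $P=P^\eps$ in the Eulerian case. In the Lagrangian case we put $P=\frac12(P^\eps+P^{\eps*})$, which leaves $T_\eps(F,F)$ unchanged. In both cases, $Pf(x)=\int p(x,y)f(y)\dd\omega(y)$ with a smooth kernel $p\ge0$, and $P1=P^*1=1$.

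Throughout, $h$ is sufficiently small, the constants $c,C>0$ do not depend on $h$, and $O(h^\infty)$ means $O(h^N)$ for every $N$. Balls in $M$ or $\R^n$ are denoted by $U_r$, and balls in $\R^d$, where $d\coloneqq n-1$, by $D_r$. Let $\Psi$ be the standard normal distribution function, $c_0\coloneqq\Psi'(0)=(2\pi)^{-1/2}$, and $\mathcal I\coloneqq\Psi'\circ\Psi^{-1}$. Note that $c_0h=\sqrt{\eps/\pi}$.

In a chart, define $K_h$ by $p(x,y)\dd\omega(y)=K_h(x,z)\dd z$, where $y=x+hz$. Let $\gamma_x$ denote the centered Gaussian measure with covariance $\overline g^{-1}(x)$, as well as its density.

\begin{lemma}\label{lem:kernel}
Away from the diagonal, $p$ and all its derivatives are $O(h^\infty)$. For $x$ and $x+hz$ in a compact part of a chart, and for all $N,\alpha,\beta$,
\[
\Bigl|\partial_x^\alpha\partial_z^\beta\Bigl(K_h(x,z)-\gamma_x(z)\sum_{j<N}h^jq_j(x,z)\Bigr)\Bigr|\le C_{N'}h^N(1+|z|)^{-N'}\quad\text{for every }N'.
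\]
The $q_j$ are polynomials in $z$ with $q_0=1$ and $q_j(x,-z)=(-1)^jq_j(x,z)$. The same holds for $P^*$. For $P^\eps$, with $\overline H\coloneqq\int_0^1H_t\dd t$,
\begin{equation}\label{eq:q1}
\int e^{iz\cdot\xi}q_1\gamma_x\dd z=\frac i2e^{-\overline H}\Bigl(\sum_j\xi_j\overline\Delta x_j-\partial_\xi\overline H\cdot\partial_x\overline H-\tau\Bigr),
\end{equation}
and for $P^{\eps*}$ the sign of $\tau$ is reversed.
\end{lemma}

This is the usual parametrix construction, which we recall in Appendix~\ref{sec:parabolic}. We record some consequences. If $\phi_s$ is the flow of a smooth vector field, then
\begin{equation}\label{eq:upper}
p(x,y)+\Bigl|\tfrac{\mathrm d}{\mathrm ds}\big|_{s=0}\,p(\phi_sx,\phi_sy)\Bigr|\le C_Nh^{-n}\bigl(1+\dist(x,y)/h\bigr)^{-N}.
\end{equation}
For fixed $L$ we have $p\ge c_Lh^{-n}$ where $\dist(x,y)\le Lh$. Uniformly over all measurable sets $F$,
\begin{gather}
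P\one_F(x)=\gamma_x\bigl((F-x)/h\bigr)+O(h)\,,\qquad |(P-P^*)\one_F|\le Ch\,,\label{eq:gauss}\\
h\,|\nabla P\one_F|\le\mathcal I(P\one_F)+o(1)\,.\label{eq:grad}
\end{gather}
To see \eqref{eq:grad}, note that $h\nabla P\one_F(x)=\int_{(F-x)/h}z\dd\gamma_x+O(h)$. Among the sets of given Gaussian measure, half-spaces maximize the length of this vector.

It is convenient to work with the functional
\begin{align*}
E(A,B)&\coloneqq\iint p(x,y)\,|\one_A(y)-\one_B(x)|\dd\omega\dd\omega=\omega(A)+\omega(B)-2\Bra{P\one_A,\one_B}\\
&\phantom{:}=\|\one_B-u\|_{L^1}=\|\one_A-v\|_{L^1}\,,\qquad\text{where }u\coloneqq P\one_A,\quad v\coloneqq P^*\one_B\,.
\end{align*}
It equals $2T_\eps$ on admissible pairs. It is invariant under passing to complements, and under exchanging $(A,P)$ with $(B,P^*)$. We use both symmetries freely.

\subsection{Step 1: Convergence in measure}

By \eqref{eq:grad} and the coarea formula, for every open $U\subset M$ and every Borel function $\chi\ge0$,
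\begin{equation}\label{eq:coarea}
\int_U\chi(u)\dd\omega\ge h\int_0^1\frac{\chi(t)\Per(\{u>t\};U)}{\mathcal I(t)+o(1)}\dd t\,.
\end{equation}
Moreover, Markov's inequality gives
\begin{equation}\label{eq:markov}
\omega(\{u>t\}\sd B)\le E(A,B)/\min(t,1-t)\,.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $A,B$ be arbitrary measurable sets, and let $E=E(A,B)$.
\begin{enumerate}[(a)]
\item There is a set $F$ with $\Per(F)\le CE/h$ and $\omega(A\sd F)+\omega(B\sd F)\le CE$.
\item If $\phi_s$ is the flow of a fixed smooth vector field, then $E(\phi_sA,\phi_sB)\le e^{C|s|}E$.
\item If $\omega(A),\omega(B)\le\frac12$ and $V=\omega(A)+\omega(B)$, then $E\ge c\min(V,hV^{1-1/n})$.
\item If $h\to0$ and $E(A_h,B_h)=O(h)$, then along a subsequence $A_h$ and $B_h$ converge in $L^1$ to the same set $S$, and
\[
\liminf h^{-1}E(A_h,B_h)\ge\liminf h^{-1}\int\min(u,1-u)\dd\omega\ge2c_0\Per(S)\,.
\]
\end{enumerate}
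\end{lemma}

\begin{proof}
We have $E\ge\int\min(u,1-u)\dd\omega$. By \eqref{eq:coarea} and \eqref{eq:markov}, some $F=\{u>t\}$ with $t\in[\frac14,\frac34]$ satisfies $\Per(F)\le CE/h$ and $\omega(F\sd B)\le4E$. Let $k_h\coloneqq h^{-n}(1+\dist/h)^{-n-2}$. The translation estimate for $BV$ functions gives $\iint k_h|\one_F(x)-\one_F(y)|\le Ch\Per(F)\le CE$. Hence
\[
\omega(A\sd F)\le\|\one_A-P^*\one_B\|_{L^1}+\|P^*(\one_B-\one_F)\|_{L^1}+\|P^*\one_F-\one_F\|_{L^1}\le CE\,,
\]
which is (a). It follows that $\iint k_h|\one_A(y)-\one_B(x)|\le CE$. By a change of variables and \eqref{eq:upper}, the derivative of $E(\phi_sA,\phi_sB)$ at $s=0$ is at most $CE$ in absolute value. As this holds for all pairs, (b) follows.

For (c) we may assume that $\omega(B)\ge\omega(A)$ and $E\le\omega(B)/10$. Then $0.6\,\omega(B)\le\omega(F)\le0.7$, and we apply the isoperimetric inequality on $M$ to $F$.

In (d), compactness follows from (a). By \eqref{eq:markov}, $\{u>t\}\to S$ for each $t\in(0,1)$. We conclude with \eqref{eq:coarea}, Fatou's lemma, the lower semicontinuity of $\Per$, and
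\[
\int_0^1\frac{\min(t,1-t)}{\mathcal I(t)}\dd t=\int_\R\Psi(-|s|)\dd s=2c_0\,.\qedhere
\]
\end{proof}

Flows allow us to \emph{correct volumes}. Given $F_0$ with $0<\omega(F_0)<1$, choose a vector field $Y$ with $\int_{F_0}\divergence_\omega Y\dd\omega>0$. Its flow satisfies $\frac{\mathrm d}{\mathrm ds}\omega(\phi_sF)\ge c$ for small $|s|$ and all $F$ that are $L^1$-close to $F_0$. For such $F$, and for $m'$ close to $\omega(F_0)$, there is thus an $s$ with
\begin{equation}\label{eq:fix}
\omega(\phi_sF)=m'\,,\qquad E(\phi_sF,\phi_sF)\le e^{C|\omega(F)-m'|}E(F,F)\,.
\end{equation}
Furthermore, $\phi_sF\to F_0$ as $F\to F_0$ and $m'\to\omega(F_0)$.

Now let $F_0$ have finite perimeter and volume $m$. Approximate it by smooth sets in $L^1$ and in perimeter, and apply \eqref{eq:SKJ} and \eqref{eq:fix} to these. A diagonal argument yields sets $F_h$ with
\begin{equation}\label{eq:recovery}
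\omega(F_h)=m_\eps\,,\qquad F_h\to F_0\,,\qquad\limsup h^{-1}E(F_h,F_h)\le2c_0\Per(F_0)\,.
\end{equation}
In particular, global minimizers have leakage $O(h)$.

From now on, $(A,B)=(A_\eps,B_\eps)$ are the pairs of Theorem~\ref{thm:main}, and $S$ is the limit given by Lemma~\ref{lem:basic}(d). Comparison with the sets in \eqref{eq:recovery} proves part (i) of the theorem. The choice $F_0=S$ also shows that
\begin{equation}\label{eq:nodefect}
\int\bigl(|\one_B-u|-\min(u,1-u)\bigr)\dd\omega=o(h)\,.
\end{equation}

\subsection{Step 2: Removal of the volume constraints}

\subsubsection{The Euler--Lagrange equations}

We have $E(A,B')=\omega(A)+\int_{B'}(1-2u)\dd\omega$, and likewise in the first variable. Exchanging small sets of equal volume produces thresholds $t_1,t_2$ such that
\begin{equation}\label{eq:EL}
\{u>t_1\}\subset B\subset\{u\ge t_1\}\,,\qquad\{v>t_2\}\subset A\subset\{v\ge t_2\}
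\end{equation}
up to null sets. This is also true in the Lagrangian case, with $t_1=t_2$, because for fixed $h$ the additional term is quadratic in the exchanged volume. We modify $A$ and $B$ so that \eqref{eq:EL} holds everywhere.

Let $U$ be a fixed small ball centered on $\partial S$. By \eqref{eq:coarea}, \eqref{eq:markov} and the relative isoperimetric inequality,
\begin{equation}\label{eq:levels}
\omega(U\cap\{s<u<t\})\ge c_U\,h\,(t-s)\qquad\text{for }\tfrac14\le s<t\le\tfrac34\,,
\end{equation}
and the same holds for $v$. The integrand in \eqref{eq:nodefect} is nonnegative, and it equals $|2u-1|$ wherever $u$ lies strictly between $\frac12$ and $t_1$. So \eqref{eq:levels} forces $t_1\to\frac12$. In the same way, $t_2\to\frac12$. We will need the sharp rate.

\begin{proposition}\label{prop:Lambda}
There are $\Lambda,r_0>0$ such that $\omega(A\sd B)\le\Lambda h^2$, $|t_i-\frac12|\le\Lambda h$, and
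\begin{equation}\label{eq:Lambda}
E(A,B)\le E(A',B')+\Lambda h\bigl(\omega(A\sd A')+\omega(B\sd B')\bigr)
\end{equation}
whenever $(A',B')$ agrees with $(A,B)$ outside a ball of radius $r_0$. The volumes of $A'$ and $B'$ are arbitrary.
\end{proposition}

\begin{proof}
By \eqref{eq:fix}, optimality and $E(A,B)\le Ch$, all sets $F$ in a fixed $L^1$-neighborhood of $S$ satisfy
\[
E(F,F)\ge E(A,B)-Ch\,|\omega(F)-m_\eps|\,.
\]
For $A',B'$ close to $S$, put $F_1=A'\cup B'$, $F_2=A'\cap B'$, $G_1=A'\setminus B'$ and $G_2=B'\setminus A'$. Expanding the inner products gives
\[
E(A',B')=\sum_{i=1}^2\Bigl(\tfrac12E(F_i,F_i)+\Bra{P\one_{G_i},\one_{G_i}}\Bigr)+\Bra{(P-P^*)\one_{A'},\one_{A'}-\one_{B'}}.
\]
With \eqref{eq:gauss} we arrive at
\begin{equation}\label{eq:key}
E(A',B')\ge E(A,B)+\sum_{i}\Bra{P\one_{G_i},\one_{G_i}}-Ch\bigl(|\omega(A')-m_\eps|+\omega(A'\sd B')\bigr)\,.
\end{equation}

\emph{The two sets nearly agree.} Partition $M$ into cells of diameter at most $h$ and volume at least $ch^n$. If $x\in A\setminus B$, then $u(x)\le\frac34$ and $v(x)\ge\frac14$. By \eqref{eq:upper} there is a fixed $L$ such that both $A^c$ and $B$ have volume at least $ch^n$ in $U_{Lh}(x)$. Hence $U_{Lh}(x)\times U_{Lh}(x)$ contributes at least $ch^n$ to $E(A,B)$. The same is true for $x\in B\setminus A$. Choosing one such point per cell gives balls with bounded overlap, so at most $Ch^{1-n}$ cells meet $A\sd B$. For $(A',B')=(A,B)$, the Cauchy--Schwarz inequality now yields
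\[
\Bra{P\one_{G_i},\one_{G_i}}\ge ch^{-n}\sum_{\text{cells }Q}\omega(G_i\cap Q)^2\ge c\,\omega(G_i)^2/h\,.
\]
Thus \eqref{eq:key} implies $\omega(A\sd B)^2/h\le Ch\,\omega(A\sd B)$, which is the first claim.

\emph{The thresholds.} Put $w\coloneqq\omega(A\sd A')+\omega(B\sd B')$. If $w$ is below a fixed constant, \eqref{eq:key} gives
\begin{equation}\label{eq:key2}
E(A,B)-E(A',B')\le Ch\bigl(w+\omega(A\sd B)\bigr)\le Ch(w+h^2)\,.
\end{equation}
Suppose that $\lambda\coloneqq t_1-\frac12>0$. By \eqref{eq:levels} we can add to $B$ a subset of $\{\frac12+\frac\lambda2<u<t_1\}$ of volume $ch\lambda$. This lowers $E$ by at least $ch\lambda^2$. So $\lambda^2\le C(h\lambda+h^2)$, that is, $\lambda\le Ch$. The other three bounds follow by symmetry.

\emph{Almost minimality.} For small $r_0$, \eqref{eq:key2} proves \eqref{eq:Lambda} in the Lagrangian case, and in the Eulerian case if $w\ge h^2$. It remains to treat the Eulerian case with $w<h^2$. Fix three balls centered on $\partial S$ with disjoint closures. If $r_0$ is small, two of them, $U'$ and $U''$, are at distance at least $r_0$ from each other and from the ball in which the pair was changed. By \eqref{eq:levels}, for a large constant $C'$, the sets $U'\cap\{0<\pm(u-t_1)<C'h\}$ both have volume at least $h^2$. We restore the volume of $B'$ by removing a part of the one or adding a part of the other. Likewise we restore the volume of $A'$, using $v$ and $U''$. On the added and removed parts, $|1-2u|$ and $|1-2v|$, respectively, are at most $Ch$. The three modifications interact only through terms of size $O(h^\infty)w$. The new pair is therefore admissible and has energy at most $E(A',B')+Chw$. Optimality gives \eqref{eq:Lambda}.
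\end{proof}

\subsubsection{Density estimates}

Let $\Sigma\coloneqq\{u=t_1\}\cup\{v=t_2\}$, which contains $\partial A\cup\partial B$. For $x\in\Sigma$ and $R\le r_0$, put $A_R=A\cap U_R(x)$, $B_R=B\cap U_R(x)$ and $V(R)=\omega(A_R)+\omega(B_R)$. As above, $V(Lh)\ge ch^n$. We apply \eqref{eq:Lambda} to $A'=A\setminus A_R$ and $B'=B\setminus B_R$. Together with Lemma~\ref{lem:basic}(c) and \eqref{eq:upper}, this gives for $R\ge Lh$
\begin{align*}
chV(R)^{1-1/n}\le E(A_R,B_R)&\le\Lambda hV(R)+2\Bra{P\one_{A_R},\one_{B'}}+2\Bra{P\one_{A'},\one_{B_R}}\\
&\le\Lambda hV(R)+C\int_{U_R(x)}\frac{\one_A(y)+\one_B(y)}{\bigl(1+(R-\dist(x,y))/h\bigr)^2}\dd\omega(y)\,.
\end{align*}
After decreasing $r_0$, the term $\Lambda hV(R)$ can be absorbed on the left. Integration in $R$ shows that $W(R)\coloneqq\int_{Lh}^RV^{1-1/n}$ satisfies $W\le CV=C(W')^{n/(n-1)}$. Consequently,
\[
V(R)\ge cW(R)\ge c(R-Lh)^n\qquad\text{for }Lh\le R\le r_0\,.
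\]
The same bound holds for the complements. Since $A,B\to S$ in $L^1$, the sets $\Sigma$ can accumulate only on $\partial S$. On each compact subset of $M\setminus\partial S$, the sets $A$ and $B$ therefore coincide with $S$ for small $h$. Conversely, $L^1$ convergence implies that every ball centered on $\partial S$ eventually meets $\partial A$ and $\partial B$. This completes the proof of Theorem~\ref{thm:main}(ii).

\subsection{Step 3: Flatness down to the diffusive scale}

In this step we fix a chart with $\overline g(0)=\mathrm{Id}$, and we use Euclidean balls. The density of $\omega$ at the origin is a common factor of all energies below, and we take it to be $1$. We call $(A,B)$ \emph{flat at $x_0$ on the scale $r$, with unit normal $\nu$,} if
\[
\{(x-x_0)\cdot\nu<-r^{3/2}\}\subset A\cap B\,,\qquad A\cup B\subset\{(x-x_0)\cdot\nu\le r^{3/2}\}\qquad\text{in }U_r(x_0)\,.
\]

\begin{proposition}\label{prop:flat}
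There are $\eta\in(0,\frac14)$ and $C_*$, depending only on $n$, such that for every $\theta>0$ there is an $r_\theta>0$ with the following property. Let $x_0\in\partial A\cup\partial B$, $|x_0|\le r_\theta$, $r\le r_\theta$ and $r^{3/2}\ge\theta h$. If $(A,B)$ is flat at $x_0$ on the scale $r$ with normal $\nu$, then it is flat at $x_0$ on the scale $\eta r$, with a normal $\nu'$ satisfying $|\nu'-\nu|\le C_*r^{1/2}$.
\end{proposition}

We argue by contradiction, and specify $\eta$ and $C_*$ at the end. Fix $\theta$ and take a sequence of counterexamples, indexed by $j$, with $r\to0$ and $x_0\to0$. After a rigid motion, $x_0=0$ and $\nu=e_n$. The Gaussians $\gamma_x$, $x\in U_r$, converge uniformly to the standard Gaussian $\gamma$. Moreover,
\[
hr^{-1/2}\to0\,,\qquad r/h\ge\theta^{2/3}h^{-1/3}\,.
\]
In particular, interactions over distances comparable to $r$ are $O(h^\infty)$.

For $y\in\overline D_{1/2}$, define the upper and lower heights
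\begin{align*}
w_j^+(y)&\coloneqq\max\bigl\{t\in[-1,1]:(ry,r^{3/2}t)\in\overline{A\cup B}\bigr\}\,,\\
w_j^-(y)&\coloneqq\min\bigl\{t\in[-1,1]:(ry,r^{3/2}t)\in\overline{A^c\cup B^c}\bigr\}\,.
\end{align*}
They are upper and lower semicontinuous, respectively, with $w_j^-\le w_j^+$ and $w_j^-(0)\le0\le w_j^+(0)$. We pass to a subsequence along which the hypographs of $w_j^+$ and the epigraphs of $w_j^-$ converge in the Hausdorff distance. The limits define an upper semicontinuous function $w^+$ and a lower semicontinuous function $w^-\le w^+$. Our aim is to show that these are one and the same harmonic function.

\subsubsection{Touching by semiconcave functions}

\begin{lemma}\label{lem:touch}
Fix $K>0$. Let $\varphi_j=K(\frac12|y|^2-\psi_j)$, where the $\psi_j$ are convex on $\R^d$ and uniformly Lipschitz on $D_1$. Suppose that $w_j^+-\varphi_j$ attains its maximum over a ball of fixed radius, contained in $D_{1/2}$, at the center $y_j$ of that ball. Let $X_j\coloneqq(ry_j,r^{3/2}w_j^+(y_j))$.
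\begin{enumerate}[(a)]
\item We have $u(X_j+hz)\to\Psi(-z_n)$, locally uniformly in $z$.
\item For every $b>0$ there is an $L_b=L_b(n)$ such that, for large $j$, the distributional inequality $\Delta\psi_j\ge(1+b)d$ cannot hold on $D_{L_bh/r}(y_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_j$ be a subgradient of $\psi_j$ at $y_j$. Put $a=Kr^{1/2}(y_j-\xi_j)$, $\kappa=Khr^{-1/2}$, and
\[
e(z')=\frac{Kr^{3/2}}h\Bigl(\psi_j\bigl(y_j+\tfrac hrz'\bigr)-\psi_j(y_j)-\tfrac hr\,\xi_j\cdot z'\Bigr)\ge0\,.
\]
Then $a\to0$, $\kappa\to0$, $h/\kappa\to0$, and $e\to0$ locally uniformly. In a ball of radius $cr/h$, the sets $\hat A=(A-X_j)/h$ and $\hat B=(B-X_j)/h$ are contained in
\[
Q\coloneqq\bigl\{z_n\le a\cdot z'+\tfrac\kappa2|z'|^2-e(z')\bigr\}\,.
\]
Suppose that $X_j\in\overline B$. Then $u(X_j)\ge t_1$, so \eqref{eq:gauss} and Proposition~\ref{prop:Lambda} give
\begin{equation}\label{eq:half}
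\gamma_{X_j}(Q)\ge\gamma_{X_j}(\hat A)-O(h^\infty)\ge\tfrac12-Ch\,.
\end{equation}
As $Q$ tends to $\{z_n<0\}$ in $L^1_{\rm loc}$, so does $\hat A$. This proves (a). If instead $X_j\in\overline A$, then \eqref{eq:half} holds with $\hat B$, and $v(X_j+hz)\to\Psi(-z_n)$. By \eqref{eq:EL}, $\hat A\to\{z_n<0\}$ once more, and (a) follows.

For (b), put $J(L)=\int_{D_L}\frac12|z'|^2\gamma(z',0)\dd z'$, and choose $L=L_b$ with $(1+b)J(L)>J(\infty)$. Suppose that the inequality in (b) holds. Then $e-(1+b)\frac\kappa2|z'|^2$ is subharmonic in $D_L$ and vanishes at $0$. Its spherical means are nonnegative, whence
\[
\int_{D_L}e(z')\gamma(z',0)\dd z'\ge(1+b)\kappa J(L)\,.
\]
The half-space $\{z_n\le a\cdot z'\}$ has $\gamma_{X_j}$-measure exactly $\frac12$. Raising its boundary by $\frac\kappa2|z'|^2$ adds the measure $\kappa(J(\infty)+o(1))$, by dominated convergence. Lowering it again by $e$ removes at least $(1-o(1))\int_{D_L}e(z')\gamma(z',0)\dd z'$. Thus $\gamma_{X_j}(Q)\le\frac12-c\kappa$. This contradicts \eqref{eq:half}, because $h/\kappa\to0$.
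\end{proof}

Every quadratic polynomial with negative Laplacian can be written as $K(\frac12|y|^2-\psi)$ with $\psi$ convex and $\Delta\psi>d$. If such a polynomial touched $w^+$ strictly from above at an interior point, the nearby maxima for $w_j^+$ would contradict Lemma~\ref{lem:touch}(b). Hence $w^+$ is subharmonic in $D_{1/2}$ in the viscosity sense, and therefore in the classical sense. By symmetry, $w^-$ is superharmonic.

\subsubsection{There is only one sheet}

\begin{lemma}\label{lem:onesheet}
We have $w^+=w^-$ in $D_{1/2}$.
\end{lemma}

\begin{proof}
Suppose that $w^+(y_0)-w^-(y_0)=4\ell>0$. In this proof, balls in $\R^d$ are centered at $y_0$ unless stated otherwise. Define $\lambda<1$ and $b>0$ by $\lambda^d=\frac56$ and $(1+b)^d=\frac54$. Fix $L\ge L_b$, and then $\iota>0$, such that
\begin{equation}\label{eq:iota}
\int_{-L}^L\bigl(\Psi(-|s|)-\iota\bigr)\dd s\ge0.9\cdot2c_0\,,\qquad\iota<\ell\,\theta\,\Psi'(L)\,.
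\end{equation}
Fix also $\zeta>0$ with $5\zeta<\min\bigl(\ell,\frac12(1-\lambda)^2\bigr)$. By upper semicontinuity and the mean value inequality, the mean of $|w^+-w^+(y_0)|$ over $D_{2\rho}$ tends to zero with $\rho$. We may therefore fix $\rho$ so small that
\begin{itemize}
\item $\overline D_{2\rho}\subset D_{1/2}(0)$, and $w^+\le w^+(y_0)+\zeta$ on $\overline D_{2\rho}$;
\item each point of $\overline D_\rho$ lies within $\zeta\rho$ of a point where $w^+\ge w^+(y_0)-\zeta$;
\item the same two statements hold for $-w^-$.
\end{itemize}
Call a point $X$ \emph{planar} if $|u(X+hz)-\Psi(-z_n)|\le\iota$ whenever $|z'|\le L$ and $|z_n|\le L$. Consider the planar points $(ry,r^{3/2}t)$ with $y\in\overline D_\rho$ and $|t|\le1$. Let $G_j^+$ be the union of the balls $D_{Lh/r}(y)$ over those with $t\ge w^+(y_0)-\ell$. Let $G_j^-$ be the corresponding union over those with $t\le w^-(y_0)+\ell$.

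\emph{Both sets are large.} We claim that $|G_j^\pm|>\frac23|D_\rho|$ for large $j$. By symmetry it suffices to treat $G_j^+$. If the claim fails along a subsequence, enlarge $G_j^+$ to a bounded set $G_j$ of measure $\frac23|D_\rho|$. By Brenier's theorem \cite{Br}, there is a convex function $\psi_j$ on $\R^d$ whose gradient takes values in $\overline D_{\lambda\rho}(0)$ and pushes the uniform distribution on $G_j$ to the uniform distribution on that ball. By \cite[Thm.~4.4]{Mc}, its Alexandrov Hessian satisfies
\[
\det D^2\psi_j=|D_{\lambda\rho}|/|G_j|=\tfrac54\qquad\text{a.e.\ on }G_j\,.
\]
The distributional Laplacian of a convex function dominates the trace of its Alexandrov Hessian. The inequality of arithmetic and geometric means therefore gives
\begin{equation}\label{eq:amgm}
\Delta\psi_j\ge(1+b)d\qquad\text{on the open set }G_j^+\,.
\end{equation}
Normalize $\psi_j(y_0)=0$, and put $\varphi_j=\rho^{-2}(\frac12|y-y_0|^2-\psi_j)$. Along a subsequence, $\varphi_j\to\varphi$ uniformly on $\overline D_{2\rho}$. Since $|\nabla\psi_j|\le\lambda\rho$, the limit is $3/\rho$-Lipschitz there, and
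\begin{equation}\label{eq:growth}
\varphi(y)\ge\min\varphi+\tfrac12\bigl(|y-y_0|/\rho-\lambda\bigr)_+^2\,.
\end{equation}
Let $y_j$ maximize $w_j^+-\varphi_j$ over $\overline D_{2\rho}$, and assume that $y_j\to y_\infty$. The second property of $\rho$, applied at a minimum point of $\varphi$, gives
\[
\liminf_j\,\bigl(w_j^+(y_j)-\varphi_j(y_j)\bigr)\ge w^+(y_0)-\min\varphi-4\zeta\,.
\]
It follows that $\liminf w_j^+(y_j)\ge w^+(y_0)-4\zeta$. By the first property it also follows that $\varphi(y_\infty)\le\min\varphi+5\zeta$, so that $y_\infty\in D_\rho$ by \eqref{eq:growth}. Lemma~\ref{lem:touch} thus applies. By its part (a), the contact point $X_j$ is planar for large $j$, and hence $D_{Lh/r}(y_j)\subset G_j^+$. But then \eqref{eq:amgm} contradicts part (b). The claim is proved.

\emph{Lower energy bound.} Choose $\rho'$ with $|D_{\rho'}|=1.1\,|D_\rho|$, and let $Z=rD_{\rho'}\times(-\frac r2,\frac r2)$. For large $j$, over each point of $rG_j^+$ there is a vertical segment in $Z$ of length $2Lh$, centered at the height of the associated planar point. By \eqref{eq:iota}, the integral of $\min(u,1-u)$ over this segment is at least $0.9\cdot2c_0h$. The same holds for $G_j^-$.

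Over a point of $r(G_j^+\cap G_j^-)$, the two segments are disjoint. Indeed, their centers are at least $2\ell r^{3/2}\ge2\ell\theta h$ apart. At a common point, $u$ would be within $\iota$ of two values of $\Psi$ that differ by at least $2\ell\theta\Psi'(L)>2\iota$. We conclude that
\begin{equation}\label{eq:lower}
\int_Z|\one_B-u|\dd\omega\ge(1.2-o(1))\cdot2c_0hr^d|D_\rho|\,.
\end{equation}

\emph{Upper energy bound.} Let $A'$ and $B'$ equal $\{x_n<0\}$ in $Z$, and $A$ and $B$ elsewhere. In \eqref{eq:Lambda}, the contributions of $Z^c\times Z^c$ cancel, and the last term is $O(hr^{d+3/2})$. By Lemma~\ref{lem:kernel}, the contribution of $Z\times Z$ to $E(A',B')$ is at most $(1+o(1))\,2c_0hr^d|D_{\rho'}|$.

A pair of points of which exactly one lies in $Z$ contributes to $E(A',B')$ only in three cases: the points lie on opposite sides of $\{x_n=0\}$, the outer point lies in $\{|x_n|\le r^{3/2}\}$, or it lies outside $U_r$. By \eqref{eq:upper}, the total is at most $Chr^{d-1}(h+r^{3/2})+O(h^\infty)=o(hr^d)$. Therefore
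\[
\int_Z|\one_B-u|\dd\omega\le(1.1+o(1))\cdot2c_0hr^d|D_\rho|\,,
\]
which contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
By Lemma~\ref{lem:onesheet}, $w\coloneqq w^+=w^-$ is harmonic, with $|w|\le1$ and $w(0)=0$. Moreover, $w_j^\pm\to w$ uniformly on $\overline D_{1/4}$. On this ball, $|w(y)-\nabla w(0)\cdot y|\le C_n|y|^2$, and $|\nabla w(0)|\le C_n$. Choose $\eta$ with $C_n\eta^2\le\frac12\eta^{3/2}$, and put $C_*=C_n$. For large $j$, the pair is then flat on the scale $\eta r$, with $\nu'$ proportional to $(-r^{1/2}\nabla w(0),1)$. This is the desired contradiction.
\end{proof}

\begin{corollary}\label{cor:blowup}
If $x_h\in\partial A\cup\partial B$ converges to a regular point $x_*$ of $\partial S$, then $(A-x_h)/h$ and $(B-x_h)/h$ converge in $L^1_{\rm loc}$ to the tangent half-space of $S$ at $x_*$.
\end{corollary}

\begin{proof}
The statement does not depend on the chart, so we center ours at $x_*$. Fix $\theta>0$ and a small $r_1\le r_\theta$. In $U_{2r_1}$, the surface $\partial S$ lies within $Cr_1^2\le\frac12r_1^{3/2}$ of its tangent plane. By Step~2, the pair is flat at $x_h$ on the scale $r_1$ for small $h$. We apply Proposition~\ref{prop:flat} repeatedly, until we reach a scale $r$ with $r^{3/2}<\theta h$. Then $r\ge\eta(\theta h)^{2/3}$, so that $r/h\to\infty$, and the normal has changed by at most $Cr_1^{1/2}$. Since $\theta$ and $r_1$ may be taken arbitrarily small, the claim follows.
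\end{proof}

\subsection{Step 4: Uniform smoothness}

\subsubsection{The boundaries are graphs}

Near a regular point, choose a chart in which $S=\{x_n<0\}$ and $\overline g(0)=\mathrm{Id}$, and work in a small box around the origin. By Corollary~\ref{cor:blowup} and Lemma~\ref{lem:kernel}, the functions $u(X+hz)$ and $v(X+hz)$ differ from $\Psi\bigl(-z_n/\sqrt{\overline g^{nn}(X)}\bigr)$ by $o(1)$ in $C^\infty_{\rm loc}$, uniformly over the points $X\in\partial A\cup\partial B$ in the box.

In particular, $\partial_nu<0$ on $\partial B$. By \eqref{eq:EL}, an upward vertical line leaves $B$ at each intersection with $\partial B$, so there is exactly one intersection. The same holds for $A$. By the implicit function theorem, $\partial A$ and $\partial B$ are the graphs of smooth functions $f_1$ and $f_2$, and
\begin{equation}\label{eq:micro}
f_i\to0\,,\qquad(f_1-f_2)/h\to0\,,\qquad h^{k-1}D^kf_i\to0\quad(k\ge1)
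\end{equation}
uniformly. It remains to bound the higher derivatives independently of $h$.

\subsubsection{The equations for the graphs}

Fix a non-integer $s>0$ and a small $\mu>0$. We dilate the chart by a large factor, and multiply $h$ by the same factor. This preserves the bounds of Lemma~\ref{lem:kernel} and the bounds on $t_i-\frac12$. It allows us to assume that the $f_i$ are defined on $D_3$, and that the covariance of $\gamma_X$ is within $\mu$ of the identity for $|X|\le4$. We extend the $f_i$ to $\R^d$ by a cutoff equal to $1$ on $D_2$. We take $h\le\mu$ so small that the quantities in \eqref{eq:micro} with $k\le s+3$ are at most $\mu$. The constants hidden in the symbol $\lesssim$ below depend neither on $\mu$ nor on $h$, once $h$ is small in terms of $\mu$.

For $x,z\in\R^d$, put $X=(x,f_2(x))$ and
\[
\Gamma(x,z)=\frac{f_1(x+hz)-f_2(x)}h\,,\qquad\Theta(x,z)=\frac{\Gamma(x,z)+\Gamma(x,-z)}{2h}\,.
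\]
Write $K_h=\gamma_X+hK_h^1$, with $K_h^1$ cut off smoothly inside the chart. On $D_1$, the equation $u(X)=t_1$ reads
\begin{gather*}
\int_{\R^d}\int_0^{\Gamma(x,z)}\gamma_X(z,t)\dd t\dd z=hR_0(x)\,,\\
R_0(x)=\frac{t_1-\frac12}h-\int_{\R^d}\int_{-\infty}^{\Gamma(x,z)}K^1_h\bigl(X,(z,t)\bigr)\dd t\dd z+O(h^\infty)\,.
\end{gather*}
By \eqref{eq:micro}, the last error is $O(h^\infty)$ in $C^{s+2}$. Since $\gamma_X$ is even, the left side of the first equation equals $\frac12\int\int_{-\Gamma(x,-z)}^{\Gamma(x,z)}\gamma_X\dd t\dd z$. Let $k(x,z)$ be the mean value of $\gamma_X(z,\cdot)$ between these two limits. Then
\begin{equation}\label{eq:quasi}
\int k(x,z)\,\Theta(x,z)\dd z=R_0(x)\,.
\end{equation}
Let $\mathsf G=e^{h^2\Delta/2}$ be the Euclidean heat operator on $\R^d$, and define $R_1,R_2$ on $\R^d$ by
\begin{equation}\label{eq:linear}
\mathsf Gf_1-f_2=h^2R_1\,,\qquad\mathsf Gf_2-f_1=h^2R_2\,.
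\end{equation}
With $k_0(z)=\gamma(z,0)$, equation \eqref{eq:quasi} becomes
\begin{equation}\label{eq:R1}
c_0R_1=R_0-\int(k-k_0)\,\Theta\dd z\qquad\text{on }D_1\,.
\end{equation}
The equation $v=t_2$ on $\partial A$ gives an analogous formula for $R_2$.

\subsubsection{Schauder estimates}

Let $|\cdot|_s$ denote the H\"older norm of order $s$, and put
\[
\cN(\rho)\coloneqq1+|f_1|_{s+2;D_\rho}+|f_2|_{s+2;D_\rho}+h^{-2}|f_1-f_2|_{s;D_\rho}\,.
\]

\begin{lemma}\label{lem:schauder}
If $\mu$ is small enough in terms of $s$, then $\cN(\frac12)$ stays bounded as $h\to0$.
\end{lemma}

\begin{proof}
Let $\frac12\le\rho<\rho'\le1$ with $\rho'-\rho\ge h^{1/2}$. Write $\cN=\cN(\rho')$ and $\alpha=1/(s+1)$. We first estimate $R_1$ on the ball of radius $(\rho+\rho')/2$. By \eqref{eq:micro}, the region $h|z|\ge(\rho'-\rho)/4$ contributes $O(h^\infty)$ to all integrals. For the remaining $z$, up to factors that are polynomial in $|z|$,
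\begin{align*}
|\Gamma|_0&\lesssim\mu\,,&|\Gamma|_{s+1}&\lesssim\cN\,,&|\Gamma|_{s+2}&\lesssim\cN/h\,,\\
|\Theta|_0&\lesssim\mu/h\,,&|\Theta|_s&\lesssim\cN\,,&|\Theta|_{s+2}&\lesssim\cN/h^2\,.
\end{align*}
For the bound on $|\Gamma|_{s+1}$ we used $|f_1-f_2|_{s+1}^2\lesssim|f_1-f_2|_s|f_1-f_2|_{s+2}\lesssim h^2\cN^2$.

The function $\Theta$ is the sum of $(f_1-f_2)/h^2$ and a second difference quotient of $f_1$. Since $|R_0|_0\lesssim1$ and $\int k\dd z\ge c$, equation \eqref{eq:quasi} bounds the first summand by $C(1+|f_1|_{2;D_{\rho'}})$. Interpolation therefore gives
\[
|\Theta|_0\lesssim1+|f_1|_{2;D_{\rho'}}\lesssim\cN^\alpha\,,\qquad|\Gamma|_s+|f_2|_s\lesssim\mu^\alpha\cN^{1-\alpha}\,.
\]
Both $k$ and the integrand of $R_0$ are smooth functions of $x$, $f_2(x)$ and $\Gamma(x,\pm z)$, whose derivatives are bounded and decay rapidly in $z$. This decay absorbs the polynomial factors. The composition estimate in H\"older spaces yields
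\[
|k-k_0|_0\lesssim\mu\,,\qquad|k|_s+|R_0|_s\lesssim1+\mu^\alpha\cN^{1-\alpha}\,,\qquad|k|_{s+2}+|R_0|_{s+2}\lesssim\cN/h\,.
\]
We insert these bounds into \eqref{eq:R1}, and use the product estimate $|FG|_s\lesssim|F|_0|G|_s+|F|_s|G|_0$ at the orders $s$ and $s+2$. The result, which holds equally for $R_2$, is
\begin{equation}\label{eq:nonlinear}
|R_i|_0\lesssim\cN^\alpha\,,\qquad|R_i|_s+h^2|R_i|_{s+2}\lesssim\mu^\alpha\cN+\cN^\alpha\,.
\end{equation}

Next we take the sum and the difference of the equations \eqref{eq:linear}. The Fourier transform gives
\[
\Delta\bigl(f_1+f_2+h^2(R_1+R_2)\bigr)=\mathsf M_1(R_1+R_2)\,,\qquad\frac{f_1-f_2}{h^2}=(1-\mathsf M_2)(R_1-R_2)\,.
\]
Here $\mathsf M_1$ and $\mathsf M_2$ have the symbols $2t/(e^t-1)$ and $1/(e^t+1)$, where $t=h^2|\xi|^2/2$. They are convolutions with fixed Schwartz functions, rescaled to width $h$. They are thus uniformly bounded on H\"older spaces, and contributions from distances above $h^{1/2}/4$ are $O(h^\infty)$. The interior Schauder estimate for the Laplacian and \eqref{eq:nonlinear} now give
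\[
\cN(\rho)\lesssim\mu^\alpha\cN(\rho')+(\rho'-\rho)^{-s-2}\cN(\rho')^\alpha\,.
\]
Let $q=(s+2)/(1-\alpha)$ and $\vartheta=4^{-q}$. For small $\mu$, Young's inequality turns this into
\[
\cN(\rho)\le\vartheta\,\cN(\rho')+C(\rho'-\rho)^{-q}\,.
\]
We iterate along $\rho_i=1-2^{-i-1}$ for as long as $\rho_{i+1}-\rho_i\ge h^{1/2}$. The number $I$ of steps satisfies $\vartheta^I\le Ch^q$, while $\cN(1)\le Ch^{-s-2}$ by \eqref{eq:micro}. Hence
\[
\cN(\tfrac12)\le\vartheta^I\cN(1)+C\sum_{i\ge0}\vartheta^i2^{qi}\le C\,.\qedhere
\]
\end{proof}

As $s$ and the regular point were arbitrary, the graphs are bounded in every $C^k$ norm over compact subsets of the regular part of $\partial S$. With \eqref{eq:micro}, this proves Theorem~\ref{thm:main}(iii). The lemma also shows that $f_1-f_2=O(h^2)$ in every $C^k$ norm.

\subsection{Step 5: Expansion of the optimality conditions}

Assume that $\partial S$ is smooth. By Step~4, $\partial A$ and $\partial B$ are uniformly smooth, and $\partial B$ is the normal graph over $\partial A$ of a function $h^2\sigma$, where $\sigma$ is bounded in every $C^k$ norm. We use Fermi coordinates $(x',x_n)$ for $\partial A$, in which $A=\{x_n<0\}$. These charts form a bounded family, so Lemma~\ref{lem:kernel} holds uniformly in them. For bounded $\sigma$,
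\[
u(x',h^2\sigma)=\int_{z_n<-h\sigma}K_h\bigl((x',h^2\sigma),z\bigr)\dd z+O(h^\infty)\,.
\]
The substitution $(h,z)\mapsto(-h,-z)$ preserves the expansion of $K_h$, and it exchanges the domain of integration with its complement. Since $P1=1$, the expansion of $u-\frac12$ contains only odd powers of $h$.

To find the first coefficient, we evaluate \eqref{eq:q1} on $\partial A$ at $\xi=(0,\xi_n)$. There $\overline H=\xi_n^2/2$, $\partial_x\overline H=0$ and $\overline\Delta x_n=\cH_A$. The marginal of $q_1\gamma_x$ in the variable $z_n$ is therefore $-\frac12\cH_A\Psi''-\frac12\tau_A\Psi''''$. Its integral over $z_n<0$ is $\frac{c_0}2(\tau_A-\cH_A)$. In the Eulerian case we obtain
\begin{equation}\label{eq:expansion}
u(x',h^2\sigma)=\tfrac12+c_0h\bigl(-\sigma-\tfrac12\cH_A+\tfrac12\tau_A\bigr)+O(h^3)\,,
\end{equation}
also after differentiation in $(x',\sigma)$. For autonomous diffusion, where $\tau=0$, this is the familiar consistency of the thresholding scheme with mean curvature flow; cf.~\cite{Ev}.

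In the Lagrangian case, the term $\tau_A$ is absent from \eqref{eq:expansion}, and $\sigma=0$. The equation $u=t_1$ then says that $\cH_A$ is constant up to $O(h^2)$.

In the Eulerian case we also apply \eqref{eq:expansion} to $P^*$ and $B$. Over $\partial B$, the surface $\partial A$ has height $-h^2\sigma+O(h^4)$, and $\cH_B,\tau_B$ differ from $\cH_A,\tau_A$ by $O(h^2)$. The equations $u=t_1$ on $\partial B$ and $v=t_2$ on $\partial A$ become
\begin{align*}
-\sigma-\tfrac12\cH_A+\tfrac12\tau_A&=\text{const}+O(h^2)\,,\\
\sigma-\tfrac12\cH_A-\tfrac12\tau_A&=\text{const}+O(h^2)\,.
\end{align*}
Their sum shows that $\cH_A$ is constant up to $O(h^2)$. Their difference shows the same for $\sigma-\frac12\tau_A$. Since $\omega(A)=\omega(B)$, the mean of $\sigma$ is $O(h^2)$. As $h^2=2\eps$, this proves \eqref{eq:slip}.

We finally turn to the leakage. By \eqref{eq:expansion},
\[
E(A,B)-E(A,A)=\int(\one_B-\one_A)(1-2u)\dd\omega=O(h^3)\,.
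\]
Let $\varrho$ be the density of $\omega$ in Fermi coordinates, and put $x_n=hs$. Up to $O(h^\infty)$, the quantity $E(A,A)/h$ is the integral over $x'$ of
\[
\iint\bigl|\one_{\{s<0\}}-\one_{\{s+z_n<0\}}\bigr|\,K_h\bigl((x',hs),z\bigr)\,\varrho(x',hs)\dd z\dd s\,.
\]
The expansion of this expression is invariant under $(h,s,z)\mapsto(-h,-s,-z)$, so it is even in $h$. Its leading term is $2c_0\varrho(x',0)$. Thus
\begin{equation}\label{eq:third}
E(A,A)=2c_0h\Per(A)+O(h^3)\,,
\end{equation}
and the same holds for any fixed smooth set in place of $A$. This proves part (iv), and the proof of Theorem~\ref{thm:main} is complete.\qed

\appendix

\section{Miscellaneous proofs}\label{sec:misc}

\begin{lemma}\label{lem:exist}
Let $\eps$ be small. In both the Eulerian and the Lagrangian setting, $T_\eps$ attains its minimum at each volume $m$, and the minimum does not change if indicator functions are replaced by functions with values in $[0,1]$. The same is true under the additional constraints $\omega(A\sd S),\omega(B\sd S)\le\delta_0$, where $S$ is a given set of volume $m$.
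\end{lemma}

\begin{proof}
We maximize $\Bra{Pf_1,f_2}$ over $0\le f_i\le1$ with $\int f_i\dd\omega=m$, and with $f_1=f_2$ in the Lagrangian case. Note that $\|f_i-\one_S\|_{L^1}$ is affine in $f_i$. A maximizer exists because $P$ is compact on $L^2$.

In the Eulerian case, only finitely many linear functionals of $f_1$ matter once $f_2$ is fixed. By Lyapunov's convexity theorem, we may replace first $f_1$, and then $f_2$, by an indicator function.

In the Lagrangian case, suppose that the maximizer $f$ is not an indicator function. Then $c\le f\le1-c$ on a set $Z$ of positive measure, which we may take inside $S$ or inside $S^c$. By Lemma~\ref{lem:kernel}, the quadratic form $\partial_x\partial_yp$ is positive definite on the diagonal for small $h$. So there are two nearby density points $x\ne y$ of $Z$ with
\[
p(x,x)+p(y,y)-p(x,y)-p(y,x)>0\,.
\]
Let $\chi$ be the difference of the normalized indicator functions of $Z\cap U_r(x)$ and $Z\cap U_r(y)$. For small $r$ we have $\Bra{P\chi,\chi}>0$, and $f\pm t\chi$ is admissible for small $t$. This contradicts maximality.
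\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) For $m\le\frac12$, Lemma~\ref{lem:basic}(c) gives $2-\rho_\eps\ge c\min(1,hm^{-1/n})$. A fixed smooth set has $2-\rho_\eps\le Ch$. Taking complements into account, we may therefore restrict $m$ to a compact subinterval of $(0,1)$ that does not depend on $\eps$. On this interval the relaxed problem has a maximizer by weak compactness, and Lemma~\ref{lem:exist} provides maximizing sets.

Maximizers are $1$-optimal for their own volume, so Theorem~\ref{thm:main} applies. Comparison with smooth sets, using \eqref{eq:SKJ}, shows that the limit attains $\mathfrak h$, and it gives the expansion with error $o(\sqrt\eps)$.

Let $n\le7$. Applying \eqref{eq:third} to a set that attains $\mathfrak h$ gives $\max\rho_\eps\ge2-\mathfrak h\sqrt{\eps/\pi}-C\eps^{3/2}$. The opposite bound follows from Theorem~\ref{thm:main}(iv) and $\Per(A_\eps)\ge\mathfrak h\,m_\eps(1-m_\eps)$. It holds along a subsequence of every sequence $\eps\to0$, and hence for all small $\eps$.

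(ii) Choose $\delta_0$ such that $S$ is the only minimizer of $\Per$ at its volume in its closed $\delta_0$-neighborhood. Take the constrained minimizers of Lemma~\ref{lem:exist}. By \eqref{eq:recovery} and Lemma~\ref{lem:basic}(d), they have leakage $O(\sqrt\eps)$ and converge to $S$; this is the argument of \cite{KSt}. For small $\eps$ they are therefore $\delta_0/2$-optimal.
\end{proof}

\section{Parabolic PDEs}\label{sec:parabolic}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We follow the classical construction of a heat parametrix; cf.~\cite{Gr}. In a chart, put $b_t^j=\Delta_tx_j$. The function $e^{ix\cdot\xi/h}\beta(t,x,\xi)$ solves \eqref{eq:LADE} if and only if
\[
\partial_t\beta=-H_t\beta+ih\bigl(\partial_\xi H_t\cdot\partial_x+\tfrac12b_t\cdot\xi\bigr)\beta+\tfrac12h^2\Delta_t\beta\,.
\]
We solve this equation in formal power series $\beta=\sum_jh^j\beta_j$, with $\beta=1$ at $t=0$. Then $\beta_0=\exp(-\int_0^tH_s\dd s)$, and $\beta_j/\beta_0$ is a polynomial in $\xi$ of parity $(-1)^j$. By induction, $\beta_j=t^{j/2}\tilde\beta_j(t,x,\sqrt t\,\xi)$, where $\tilde\beta_j$ and its $x$-derivatives are Schwartz functions of the last variable, uniformly in $(t,x)$. At $t=1$,
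\[
\beta_1=i\beta_0\int_0^1\Bigl(\tfrac12b_t\cdot\xi-\partial_\xi H_t\cdot\int_0^t\partial_xH_s\dd s\Bigr)\dd t\,.
\]
Splitting the double integral into its symmetric and antisymmetric parts in $(s,t)$ gives the right side of \eqref{eq:q1}. We define $q_j$ by $\int e^{iz\cdot\xi}q_j\gamma_x\dd z=\beta_j(1,x,\xi)$.

Let $(\chi_l)$ be a finite partition of unity subordinate to charts, and let $\chi_l'$ be cutoffs in the same charts that equal $1$ near the support of $\chi_l$. Put
\[
Q_tf(x)=\sum_l\frac{\chi_l'(x)}{(2\pi h)^n}\iint e^{i(x-y)\cdot\xi/h}\sum_{j\le N}h^j\beta_j(t,x,\xi)\,\chi_l(y)f(y)\dd y\dd\xi\,.
\]
Then $Q_0$ is the identity. If $N>n+k+1$, the form of the $\beta_j$ shows that the kernel of $(\partial_t-\eps\Delta_t)Q_t$ is $O\bigl((h\sqrt t)^{N-1-n-k}\bigr)$ in $C^k(M\times M)$. Here the terms with derivatives of $\chi_l'$ are supported away from the diagonal, and they are $O((h\sqrt t)^\infty)$. By the standard energy estimates, the propagators of \eqref{eq:LADE} are bounded on each Sobolev space, uniformly in $\eps\le1$. Duhamel's formula and Sobolev embedding show that the kernel of $P^\eps-Q_1$ is $O(h^{N-C_k})$ in $C^k(M\times M)$, with $C_k$ independent of $N$.

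We may choose the partition so that one $\chi_l$ equals $1$ on the given compact part of the given chart. Since $N$ is arbitrary and $|z|\le C/h$, the asserted estimates for $P^\eps$ follow, uniformly over bounded families of charts. Finally, $P^{\eps*}$ is the solution operator for the family $(g_{1-t})$. Reversing time preserves $\overline g$ and $\overline\Delta$, and it changes the sign of \eqref{eq:tau}.
\end{proof}

\end{document}
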